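\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Crit}{\mathcal N}
\newcommand{\Freq}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Asymptotic stability of the modified Korteweg--de Vries equation\\ at all critical lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the undamped modified Korteweg--de Vries equation on a bounded interval, with Dirichlet conditions at both ends and a Neumann condition on the right. At a critical length the linearized equation has undamped modes, and their number can be arbitrarily large. We prove that zero is locally asymptotically stable at every length, for either sign of the nonlinearity. Each small solution decays either exponentially or exactly like $t^{-1/4}$, and at a critical length the second behavior is generic. The proof gives the leading energy loss in closed form and applies to nonintegrable equations with the same cubic term. We also determine the signs and lengths for which all solutions decay.
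\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Background and motivation}
Equations of Korteweg--de Vries type on a bounded interval lose energy through the boundary. The standard model is
\begin{equation}\label{eq:main}
 u_t+u_x+u_{xxx}+a(u)u_x=0,\qquad
 u(t,0)=u(t,L)=u_x(t,L)=0,
\end{equation}
with $0<x<L$ and a real initial value $u_0\in L^2(0,L)$. The choice $a(u)=u$ is the KdV equation. The choice $a(u)=\beta u^2$ is the modified KdV equation, which is focusing for $\beta>0$ and defocusing for $\beta<0$. Writing $\|\cdot\|$ for the norm of $L^2(0,L)$, one has
\begin{equation}\label{eq:energy}
 \|u(T)\|^2+\int_0^Tu_x(t,0)^2\dd t=\|u_0\|^2 .
\end{equation}
Thus zero is stable. Whether it is asymptotically stable depends on how much of the solution is detected by the trace $u_x(t,0)$.

Rosier \cite{Rosier} showed that the trace detects every solution of the linearized equation, unless $L$ belongs to the set of \emph{critical lengths}
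\[
 \Crit=\Bigl\{2\pi\sqrt{\tfrac{k^2+kl+l^2}{3}}:\ k,l\in\Z,\ k,l\ge1\Bigr\}.
\]
For $L\in\Crit$ there is a nonzero finite-dimensional space $M$ on which the linear flow conserves energy. Its dimension is the number of ordered pairs $(k,l)$ representing $L$, and this number is unbounded on $\Crit$. For KdV, Perla Menzala--Vasconcellos--Zuazua \cite{PVZ} proved that small solutions decay exponentially when $L\notin\Crit$. Their work raised the question of decay at the critical lengths; see also Pazoto \cite{Pazoto}.

The known answers concern particular critical lengths. Using center manifolds, Chu--Coron--Shang \cite{CCS} proved local asymptotic stability for KdV when $\dim M=1$, and Tang--Chu--Shang--Coron \cite{TCSC} treated the first length with $\dim M=2$. Nguyen \cite{Nguyen} obtained the bound $t^{-1/2}$ when $\dim M=1$, and when $\dim M$ is even and certain exponential sums do not vanish. He checked that condition numerically in a finite range. Niu--Xiang \cite{NX} studied lengths close to a critical one. For the related control problem, see Cerpa--Cr\'epeau \cite{CerpaCrepeau} and Zhuo--Liu \cite{ZL}.

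The modified equation has the same linearization, and hence the same critical lengths. Rosier--Zhang \cite{RZ} and Linares--Pazoto \cite{LP} proved decay for generalized KdV equations after adding a localized damping term. Without damping, the decay question for the modified equation has, to our knowledge, been open at every critical length. The results above give no information about it, since their mechanism is the quadratic term.

We answer this question for all lengths. Throughout the paper we assume that
\begin{equation}\label{eq:hyp}
 a\in C^1(\R),\qquad |a'(s)|\le C|s|,\qquad
 \lim_{s\to0}\frac{a(s)}{s^2}=\beta\in\R\setminus\{0\}.
\end{equation}
This class contains both modified KdV equations. It does not contain KdV, and we do not settle the quadratic problem. Under \eqref{eq:hyp}, problem \eqref{eq:main} has a unique global solution for every $u_0\in L^2(0,L)$; see Appendix~\ref{app}. Constants may depend on $L$ and $a$.

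\subsection*{Stability at every length}

\begin{theorem}[Local asymptotic stability]\label{thm:stability}
For every $L>0$ there are $\varepsilon_0,C>0$ such that each solution of \eqref{eq:main} with $\|u_0\|<\varepsilon_0$ satisfies
\[
 \|u(t)\|\le\frac{C\|u_0\|}{(1+t\|u_0\|^4)^{1/4}},\qquad t\ge0 .
\]
\end{theorem}

There is no arithmetic condition on $L$ and no restriction on $\dim M$ or on the sign of $\beta$.

\subsection*{Exponential and slow decay}
Let $L\in\Crit$, and let $\Pi$ be the orthogonal projection onto $M$. The linear flow on $M$ has simple frequencies, which form the symmetric set
\begin{equation}\label{eq:freq}
 \Freq=\Bigl\{\frac{(2k+l)(l-k)(k+2l)}{(3N)^{3/2}}:\
 k,l\ge1,\ k^2+kl+l^2=N\Bigr\},\qquad N=\frac{3L^2}{4\pi^2}.
\end{equation}
For $p\in\Freq$, the number $D_p=4-27p^2$ is positive. Denote the smallest and the largest of these numbers by $D_-$ and $D_+$.

\begin{theorem}[Sharp rates]\label{thm:rates}
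Let $L\in\Crit$. There are $\varepsilon_0,\gamma,C>0$ such that every solution with $\|u_0\|<\varepsilon_0$ has exactly one of the following behaviors.
\begin{enumerate}
\item It decays exponentially: $\|u(t)\|\le Ce^{-\gamma t}\|u_0\|$.
\item It satisfies $\|u(t)-\Pi u(t)\|=O(t^{-3/4})$ and
\begin{equation}\label{eq:two-sided}
 \frac{12L}{\beta^2D_+}\le\liminf_{t\to\infty}t\|u(t)\|^4
 \le\limsup_{t\to\infty}t\|u(t)\|^4\le\frac{432L}{25\beta^2D_-}.
\end{equation}
\end{enumerate}
The second case holds on an open dense subset of the ball $\|u_0\|<\varepsilon_0$. If $\dim M\le2$, then in the second case
\begin{equation}\label{eq:exact}
 \lim_{t\to\infty}t\|u(t)\|^4=
 \begin{cases}
 \dfrac{108L}{25\beta^2},&\Freq=\{0\},\\[2ex]
 \dfrac{1728L}{121\beta^2D_p},&\Freq=\{p,-p\},\ p\ne0.
 \end{cases}
\end{equation}
\end{theorem}

In particular, the exponent in Theorem~\ref{thm:stability} is optimal at every critical length.

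\subsection*{The radiation law}
Both theorems follow from a formula for the energy lost by a solution close to $M$. For $y_0\in M$, let $E_p$ be the squared norm of its complex component of frequency $p$. Put $E=\sum_pE_p=\|y_0\|^2$ and
\begin{equation}\label{eq:Gamma}
 \Gamma(y_0)=\frac{\beta^2}{24L}\sum_{p\in\Freq}D_pE_p\Bigl(E-\frac{E_p}{6}\Bigr)^2 .
\end{equation}
Since $0\le E_p\le E$,
\begin{equation}\label{eq:Gamma-bounds}
 \frac{25\beta^2D_-}{864L}\|y_0\|^6\le\Gamma(y_0)\le\frac{\beta^2D_+}{24L}\|y_0\|^6 .
\end{equation}

\begin{theorem}[Radiation law]\label{thm:law}
Let $L\in\Crit$ and $K\ge1$. There is a constant $C_K$ with the following property. For every $T\ge1$ there is $\varepsilon_1>0$ such that, if $\varepsilon=\|u_0\|\le\varepsilon_1$ and $\|u_0-\Pi u_0\|\le K\varepsilon^3$, then
\[
 \bigl|\,\|u_0\|^2-\|u(T)\|^2-T\,\Gamma(\Pi u_0)\bigr|
 \le C_K\sqrt T\,\varepsilon^6 .
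\]
\end{theorem}

We expand the solution around a linear solution in $M$ and compute the trace of the first correction. This is the power series method of Coron--Cr\'epeau \cite{CoronCrepeau}, which Nguyen \cite{Nguyen} adapted to decay problems. The new point is that the trace of the cubic correction can be found exactly, for any number of modes. At frequencies outside $\Freq$ it vanishes, by a partial fraction identity. At frequencies in $\Freq$, a congruence modulo three reduces the computation to the resonances of the periodic modified equation, which factor as in Bourgain \cite{Bourgain}. The resulting coefficient is the factor $E-E_p/6$ in \eqref{eq:Gamma}.

Formula \eqref{eq:Gamma} is analogous to the nonlinear Fermi golden rule of Soffer--Weinstein \cite{SW}, which also leads to the rate $t^{-1/4}$. Here positivity of the damping coefficient is a consequence of the formula.

\subsection*{Large data}
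The smallness assumption cannot be removed in general. Nonzero stationary solutions were constructed by Doronin--Natali \cite{DN} for KdV and by Faminskii--Nikolaev \cite{FN} for both modified equations. For the modified equations, global decay turns out to hold whenever no such solution exists.

\begin{theorem}[Global decay]\label{thm:global}
If $a\le0$ and $L\le2\pi$, then every solution of \eqref{eq:main} tends to zero in $L^2(0,L)$. For $a(u)=\beta u^2$, zero is globally asymptotically stable if and only if $\beta<0$ and $L\le2\pi$.
\end{theorem}

\subsection*{Organization of the paper}
Section~\ref{sec:linear} describes the linear flow and its neutral modes. Section~\ref{sec:cubic} constructs the cubic correction and proves Theorem~\ref{thm:law}. Theorems~\ref{thm:stability} and~\ref{thm:rates} are proved in Section~\ref{sec:rates}, and Theorem~\ref{thm:global} in Section~\ref{sec:global}. Appendix~\ref{app} contains the well-posedness estimates.

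\section{The linear flow and its neutral space}\label{sec:linear}
We split the linear flow into an isometric part on $M$ and an exponentially stable part on $M^\perp$. This splitting goes back to Rosier \cite{Rosier}. We include the arguments in order to fix the normalization of the modes. Spaces are complexified when necessary, and $\ip fg=\int_0^Lf\bar g\dd x$.

\subsection{The semigroup}
Set
\[
 Av=-v'-v''',\qquad D(A)=\{v\in H^3(0,L):v(0)=v(L)=v'(L)=0\},
\]
and
\[
 Y_T=L^2(0,T;H^1_0(0,L)),\qquad X_T=C([0,T];L^2(0,L))\cap Y_T .
\]
We use the following facts from \cite[Sections 3 and 4]{Rosier}. The operator $A$ generates a contraction semigroup $S(t)$ on $L^2(0,L)$. For $h\in L^1(0,T;L^2)$, the mild solution of $v_t=Av+h$ belongs to $X_T$, has a trace $v_x(\cdot,0)\in L^2(0,T)$, and satisfies
\begin{equation}\label{eq:linear}
 \|v\|_{X_T}+\|v_x(\cdot,0)\|_{L^2(0,T)}
 \le C_T\bigl(\|v(0)\|+\|h\|_{L^1(0,T;L^2)}\bigr),
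\end{equation}
with $C_T$ nondecreasing in $T$. When $h=0$, identity \eqref{eq:energy} holds for $v$.

\subsection{Neutral modes}
Suppose that $p\in\R$ and that $\varphi\ne0$ solves
\begin{equation}\label{eq:mode}
 A\varphi=ip\varphi,\qquad \varphi(0)=\varphi'(0)=\varphi(L)=\varphi'(L)=0 .
\end{equation}
Then $\varphi''(0)\ne0$, and $\varphi$ is unique up to a factor. Extend $\varphi$ by zero and take the Fourier transform:
\[
 -i(\xi^3-\xi-p)\widehat\varphi(\xi)=\varphi''(0)-\varphi''(L)e^{-i\xi L}.
\]
The function $\widehat\varphi$ is entire. The zeros of the right side are simple and differ by multiples of $2\pi/L$, so the same is true of the roots of $\xi^3-\xi=p$. These roots sum to zero. They therefore form a set
\begin{equation}\label{eq:roots}
 \Xi_p=\frac{2\pi}{3L}\,\{-(2k+l),\ k-l,\ k+2l\}
\end{equation}
with integers $k,l\ge1$. The relations $\sum\xi^2=2$ and $\prod\xi=p$ give $L\in\Crit$ and $p\in\Freq$. The number $D_p$ is the discriminant of the cubic, and it is positive because the roots are real and distinct.

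Conversely, let $L\in\Crit$. For $p\in\Freq$, the roots of $\xi^3-\xi=p$ are given by \eqref{eq:roots}, and $e^{i\xi L}$ has the same value at all three. Write
\[
 \Xi=\bigcup_{p\in\Freq}\Xi_p=-\Xi,\qquad
 p(\xi)=\xi^3-\xi,\qquad d(\xi)=3\xi^2-1 .
\]

\begin{lemma}\label{lem:sums}
With all sums taken over $\xi\in\Xi_p$,
\begin{equation}\label{eq:sums}
 \sum\frac1d=\sum\frac\xi d=0,\qquad \sum\frac{\xi^2}d=1,\qquad
 \sum\frac1{d^2}=\frac6{D_p},\qquad \sum\frac{\xi^2}{d^3}=\frac1{D_p}.
\end{equation}
\end{lemma}

\begin{proof}
The first three identities follow by expanding
\begin{equation}\label{eq:partial}
 \frac1{z^3-z-p}=\sum_{\xi\in\Xi_p}\frac1{d(\xi)(z-\xi)}
\end{equation}
at $z=\infty$. Next, $\sum d=3$ and $\prod d=-D_p$. The elementary symmetric functions of the three numbers $1/d$ are thus $0$, $-3/D_p$ and $-1/D_p$. Newton's identities give $\sum d^{-2}=6/D_p$ and $\sum d^{-3}=-3/D_p$. The last identity follows from $\xi^2=(d+1)/3$.
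\end{proof}

Define
\begin{equation}\label{eq:phi-psi}
 \varphi_p(x)=\sum_{\xi\in\Xi_p}\frac{e^{i\xi x}}{d(\xi)},\qquad
 \psi_p(x)=\sum_{\xi\in\Xi_p}i\xi e^{i\xi x}.
\end{equation}
By \eqref{eq:sums}, $\varphi_p$ solves \eqref{eq:mode}. The three exponentials are orthogonal on $(0,L)$, so $\|\varphi_p\|^2=6L/D_p$. Also $\varphi_{-p}=\overline{\varphi_p}$.

The space $M$ consists of the real functions in the span of the $\varphi_p$. For $L\notin\Crit$ we set $M=\{0\}$. The four boundary conditions in \eqref{eq:mode} imply $A^*\varphi_p=-ip\varphi_p$. Hence the $\varphi_p$ are mutually orthogonal, and $S(t)$ preserves both $M$ and $M^\perp$.

The function $\psi_p$ will be used to read off boundary traces.

\begin{lemma}\label{lem:dual}
For $p\in\Freq$ and $w\in D(A)$,
\[
 \ip{\varphi_p}{\psi_p}=0,\qquad \ip{(ip-A)w}{\psi_p}=-2w'(0).
\]
\end{lemma}

\begin{proof}
The first pairing equals $-iL\sum\xi/d=0$. The function $\psi_p$ solves $\psi'''+\psi'+ip\psi=0$. It vanishes at both ends because $\sum\xi=0$, and $\psi_p'(0)=-\sum\xi^2=-2$. After integration by parts, the only remaining term in the second pairing is $w'(0)\overline{\psi_p'(0)}$.
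\end{proof}

The next lemma shows that a resonance in time forces periodicity in space.

\begin{lemma}\label{lem:congruence}
If $\xi_1,\dots,\xi_n\in\Xi$ and $\sum_jp(\xi_j)=0$, then $L\sum_j\xi_j\in2\pi\Z$.
\end{lemma}

\begin{proof}
By \eqref{eq:roots}, $\xi_j=2\pi m_j/(3L)=m_j/\sqrt{3N}$ with $m_j\in\Z$. Therefore
\[
 (3N)^{3/2}p(\xi_j)=m_j^3-3Nm_j\equiv m_j\pmod 3 .
\]
Summing over $j$ shows that $3$ divides $\sum_jm_j$.
\end{proof}

\subsection{Decay on the complement}

\begin{lemma}\label{lem:complement}
For every $L>0$ there are $\tau\ge1$ and $\theta\in(0,1)$ such that $\|S(\tau)z\|\le\theta\|z\|$ for all $z\in M^\perp$.
\end{lemma}

\begin{proof}
For $v=S(\cdot)z$, the energy identity gives
\begin{equation}\label{eq:compact}
 \|z\|^2\le\int_0^1\|v(t)\|^2\dd t+\int_0^1|v_x(t,0)|^2\dd t .
\end{equation}
By \eqref{eq:linear} and the equation, $\|z\|$ controls $v$ in $L^2(0,1;H^1)$ and $v_t$ in $L^2(0,1;H^{-2})$. The Aubin--Lions lemma makes $z\mapsto v$ compact with values in $L^2((0,1)\times(0,L))$. Consequently, by \eqref{eq:compact}, a bounded sequence whose traces tend to zero in $L^2(0,1)$ has a convergent subsequence.

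Let $M'$ be the space of data whose trace vanishes for all positive times. Its unit ball is compact, so it is finite-dimensional. It is invariant, and $S(t)$ acts on it by isometries. It is therefore spanned by solutions of \eqref{eq:mode}, which gives $M'=M$.

If the lemma were false, there would be unit vectors $z_n\in M^\perp$ with $\|S(n)z_n\|\to1$. Their traces would tend to zero in $L^2(0,n)$. A subsequence would then converge to a unit vector in $M'\cap M^\perp$, which is impossible.
\end{proof}

In particular, $i\nu-A$ is invertible on $M^\perp$ for every real $\nu$.

\section{The cubic expansion}\label{sec:cubic}
In this section $L\in\Crit$. We compute the response to the cubic forcing generated by a neutral solution, and then compare it with the nonlinear flow.

Fix $y_0=\sum_pc_p\varphi_p\in M$, so that $c_{-p}=\overline{c_p}$. The corresponding linear solution is
\begin{equation}\label{eq:y}
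 y(t,x)=\sum_{\xi\in\Xi}\alpha_\xi e^{i(\xi x+p(\xi)t)},\qquad
 \alpha_\xi=\frac{c_{p(\xi)}}{d(\xi)},\qquad \alpha_{-\xi}=\overline{\alpha_\xi}.
\end{equation}
Its energies are
\begin{equation}\label{eq:energies}
 E_p=\frac{6L|c_p|^2}{D_p},\qquad E=L\sum_{\xi\in\Xi}|\alpha_\xi|^2 .
\end{equation}
The forcing is a finite sum $y^2y_x=\sum_\nu h_\nu(x)e^{i\nu t}$, where
\begin{equation}\label{eq:h}
 h_\nu(x)=\frac i3\sum_{p(\xi_1)+p(\xi_2)+p(\xi_3)=\nu}
 \sigma\,\alpha_{\xi_1}\alpha_{\xi_2}\alpha_{\xi_3}e^{i\sigma x},
 \qquad \sigma=\xi_1+\xi_2+\xi_3 .
\end{equation}
Here the triples in $\Xi^3$ are ordered. Each of them satisfies
\begin{equation}\label{eq:factor}
 \sigma^3-\sigma-\nu=3(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3).
\end{equation}

\subsection{Resonant frequencies}

\begin{lemma}\label{lem:resonant}
For every $p\in\Freq$,
\[
 \ip{h_p}{\psi_p}=c_p\Bigl(E-\frac{E_p}6\Bigr).
\]
\end{lemma}

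\begin{proof}
We first show that, for $\xi\in\Xi_p$,
\begin{equation}\label{eq:coefficient}
 \int_0^Lh_p(x)e^{-i\xi x}\dd x=i\xi\alpha_\xi\bigl(E-L|\alpha_\xi|^2\bigr).
\end{equation}
Take a triple in \eqref{eq:h} with $\nu=p$. Lemma~\ref{lem:congruence}, applied to $\xi_1,\xi_2,\xi_3,-\xi$, gives $(\sigma-\xi)L\in2\pi\Z$. Thus only triples with $\sigma=\xi$ contribute to the integral. If $\xi=0$, the factor $\sigma$ in \eqref{eq:h} vanishes and \eqref{eq:coefficient} follows.

Suppose $\xi\ne0$. By \eqref{eq:factor}, the contributing triples are exactly the permutations of $(\xi,\eta,-\eta)$ with $\eta\in\Xi$. Enumerate them by choosing the position of $\xi$ and then the first of the other two entries. This counts each of the three permutations of $(\xi,\xi,-\xi)$ twice, and every other triple once. The sum of the products $\alpha_{\xi_1}\alpha_{\xi_2}\alpha_{\xi_3}$ is therefore
\[
 3\alpha_\xi\sum_{\eta\in\Xi}|\alpha_\eta|^2-3\alpha_\xi|\alpha_\xi|^2 .
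\]
Together with \eqref{eq:energies}, this proves \eqref{eq:coefficient}.

Multiply \eqref{eq:coefficient} by $-i\xi$ and sum over $\Xi_p$. Lemma~\ref{lem:sums} gives
\[
 \ip{h_p}{\psi_p}
 =c_p\Bigl(E\sum\frac{\xi^2}d-L|c_p|^2\sum\frac{\xi^2}{d^3}\Bigr)
 =c_p\Bigl(E-\frac{L|c_p|^2}{D_p}\Bigr).
\]
By \eqref{eq:energies}, this is the stated formula.
\end{proof}

\subsection{Nonresonant frequencies}

\begin{lemma}\label{lem:nonresonant}
If $\nu\notin\Freq$, the equation $(i\nu-A)w_\nu=-\beta h_\nu$ has a solution $w_\nu\in D(A)$ with $w_\nu'(0)=0$ and $\|w_\nu\|\le C\|y_0\|^3$.
\end{lemma}

\begin{proof}
Suppose $p_1+p_2+p_3=\nu$ with $p_j\in\Freq$. No two of the $p_j$ sum to zero, since otherwise $\nu$ would equal the third. As $p(\cdot)$ is odd, none of the factors on the right of \eqref{eq:factor} vanishes.

The differential expression $i\nu+\partial_x+\partial_x^3$ multiplies $e^{i\sigma x}$ by $-i(\sigma^3-\sigma-\nu)$. Hence the differential equation is solved by
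\[
 w_\nu=\frac\beta9\sum
 \frac{\sigma\,\alpha_{\xi_1}\alpha_{\xi_2}\alpha_{\xi_3}\,e^{i\sigma x}}
 {(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)},
\]
with the same range of summation as in \eqref{eq:h}. The norm bound is immediate, and it remains to check the boundary values.

The three factors in the denominator add up to $2\sigma$. By symmetry of the sum,
\begin{equation}\label{eq:w-explicit}
 w_\nu(x)=\frac\beta6\sum_{p_1+p_2+p_3=\nu}c_{p_1}c_{p_2}c_{p_3}
 \sum_{\xi\in\Xi_{p_1}}\frac{e^{i\xi x}}{d(\xi)}\,g_{p_2}(\xi,x)\,g_{p_3}(\xi,x),
\end{equation}
where
\[
 g_q(\xi,x)=\sum_{\eta\in\Xi_q}\frac{e^{i\eta x}}{d(\eta)(\xi+\eta)}.
\]
For $\xi\in\Xi_{p_1}$, formula \eqref{eq:partial} at $z=-\xi$ and the identity $\sum1/d=0$ give
\[
 g_q(\xi,0)=\frac1{p_1+q},\qquad
 \partial_xg_q(\xi,0)=\frac{-i\xi}{p_1+q}.
\]
At $x=0$, the inner sum in \eqref{eq:w-explicit} and its derivative are therefore
\[
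 \frac1{(p_1+p_2)(p_1+p_3)}\sum_{\xi\in\Xi_{p_1}}\frac1{d(\xi)}
 \qquad\text{and}\qquad
 \frac{-i}{(p_1+p_2)(p_1+p_3)}\sum_{\xi\in\Xi_{p_1}}\frac\xi{d(\xi)}.
\]
Both vanish by \eqref{eq:sums}. Since $e^{i\eta L}$ is constant on each $\Xi_q$, translation by $L$ multiplies the inner sum by a constant. Its value and derivative thus vanish at $x=L$ as well.
\end{proof}

\begin{proposition}[Cubic correction]\label{prop:correction}
There is a smooth solution $W$ of $W_t=AW-\beta y^2y_x$, with values in $D(A)$, such that $\|W(0)\|\le C\|y_0\|^3$ and
\begin{equation}\label{eq:trace}
 W_x(t,0)=\frac\beta2\sum_{p\in\Freq}c_p\Bigl(E-\frac{E_p}6\Bigr)e^{ipt}.
\end{equation}
Moreover, with a constant independent of $T>0$,
\begin{equation}\label{eq:trace-norm}
 \Bigl|\int_0^T|W_x(t,0)|^2\dd t-T\,\Gamma(y_0)\Bigr|\le C\|y_0\|^6 .
\end{equation}
\end{proposition}

\begin{proof}
For $\nu\notin\Freq$, take $w_\nu$ from Lemma~\ref{lem:nonresonant}. For $p\in\Freq$, the operator $ip-A$ is invertible on $\varphi_p^\perp$, by Lemma~\ref{lem:complement} and the simplicity of the frequencies. Hence there are a unique number $\mu_p$ and a unique $w_p\in D(A)\cap\varphi_p^\perp$ with
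\[
 (ip-A)w_p=-\beta h_p-\mu_p\varphi_p,
\]
and $\|w_p\|\le C\|y_0\|^3$. Pairing this equation with $\psi_p$ and using Lemmas~\ref{lem:dual} and~\ref{lem:resonant}, we obtain
\[
 -2w_p'(0)=-\beta c_p\Bigl(E-\frac{E_p}6\Bigr).
\]
The function
\[
 W=\sum_\nu w_\nu e^{i\nu t}+t\sum_{p\in\Freq}\mu_p\varphi_pe^{ipt}
\]
solves the required equation. Since $\varphi_p'(0)=0$, and $w_\nu'(0)=0$ for $\nu\notin\Freq$, its trace is \eqref{eq:trace}.

By \eqref{eq:energies}, the squared moduli of the coefficients in \eqref{eq:trace} add up to $\Gamma(y_0)$. The cross terms have fixed nonzero frequencies, so their integrals are $O(\|y_0\|^6)$ uniformly in $T$. This proves \eqref{eq:trace-norm}.
\end{proof}

\subsection{Comparison with the nonlinear flow}
Write $F(u)=a(u)u_x$. Proposition~\ref{prop:wp} and \eqref{eq:lipschitz} show that a solution with $\varepsilon=\|u_0\|\le1$ satisfies
\begin{equation}\label{eq:small}
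 \|u\|_{X_T}\le C_T\varepsilon,\qquad
 \|F(u)\|_{L^1(0,T;L^2)}\le C_T\varepsilon^3 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Put $y_0=\Pi u_0$ and $z_0=u_0-y_0$. Let $y$ be given by \eqref{eq:y}, and let $W$ be its cubic correction. By \eqref{eq:linear} and \eqref{eq:small}, we have $\|u-y\|_{X_T}\le C_{K,T}\varepsilon^3$. Estimate \eqref{eq:lipschitz} then gives
\[
 \|F(u)-F(y)\|_{L^1(0,T;L^2)}\le C_{K,T}\varepsilon^5 .
\]
Since $|y|+|y_x|\le C\varepsilon$, hypothesis \eqref{eq:hyp} also gives $F(y)-\beta y^2y_x=o(\varepsilon^3)$, uniformly in $t$, $x$ and $u_0$.

Decompose
\[
 u=y+W+v+r,\qquad v(t)=S(t)\bigl(z_0-W(0)\bigr).
\]
Then $r(0)=0$ and $r_t=Ar-F(u)+\beta y^2y_x$. For fixed $K$ and $T$, the source is $o(\varepsilon^3)$ in $L^1(0,T;L^2)$. By \eqref{eq:linear}, we may choose $\varepsilon_1$ so that
\[
 \|r_x(\cdot,0)\|_{L^2(0,T)}\le\varepsilon^3 .
\]
The energy identity for $v$ gives a bound independent of $T$:
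\[
 \|v_x(\cdot,0)\|_{L^2(0,\infty)}\le\|z_0-W(0)\|\le(K+C)\varepsilon^3 .
\]
Finally, $y_x(t,0)=0$. Thus $u_x(\cdot,0)$ and $W_x(\cdot,0)$ differ by at most $(K+C+1)\varepsilon^3$ in $L^2(0,T)$. The latter has norm at most $C\sqrt T\varepsilon^3$ by \eqref{eq:trace}. Their squared norms consequently differ by at most $C_K\sqrt T\varepsilon^6$. The theorem follows from \eqref{eq:trace-norm} and \eqref{eq:energy}.
\end{proof}

\begin{remark}
For a quadratic nonlinearity and $0\notin\Freq$, a single mode forces only the frequencies $0$ and $\pm2p$ at the first nonlinear order. Stability at that order then depends on the trace of a higher harmonic, which is the origin of the exponential sums in \cite{Nguyen}. A cubic term forces the frequency $p$ itself. This is why the coefficients in \eqref{eq:Gamma} contain no such sums.
\end{remark}

\section{Stability and the decay rates}\label{sec:rates}
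Away from a cubic neighborhood of $M$, the linear flow dissipates enough energy. Inside that neighborhood we use the radiation law. This proves the uniform bound. The sharp rates follow once we show that every solution which does not decay exponentially eventually stays in such a neighborhood.

Fix $\tau$ and $\theta$ from Lemma~\ref{lem:complement}, and put $\theta_1=(1+\theta)/2$. For a small solution, set
\[
 e_n=\|u(n\tau)\|,\qquad b_n=\|\Pi u(n\tau)\|,\qquad
 z_n=\|(I-\Pi)u(n\tau)\| .
\]
Duhamel's formula and \eqref{eq:small} give
\begin{equation}\label{eq:recursion}
 |b_{n+1}-b_n|\le Ce_n^3,\qquad z_{n+1}\le\theta z_n+Ce_n^3 .
\end{equation}
The sequence $e_n$ is nonincreasing, so smallness is preserved.

\subsection{The uniform bound}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
If $L\notin\Crit$, then $e_n=z_n$. For small data, \eqref{eq:recursion} gives $e_{n+1}\le\theta_1e_n$, which is stronger than the assertion.

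Let $L\in\Crit$. We claim that there are $T\ge\tau$ and $c>0$ such that
\begin{equation}\label{eq:loss}
 \|u_0\|^2-\|u(T)\|^2\ge c\|u_0\|^6
\end{equation}
for all sufficiently small $u_0$. Put $\varepsilon=\|u_0\|$. The component $\Pi u_0$ contributes nothing to the trace of the linear solution. By Lemma~\ref{lem:complement}, the linear energy identity, \eqref{eq:linear} and \eqref{eq:small},
\[
 \|u_x(\cdot,0)\|_{L^2(0,\tau)}
 \ge\sqrt{1-\theta^2}\,\|(I-\Pi)u_0\|-C\varepsilon^3 .
\]
Fix $K\ge1$ so large that the right side is at least $\varepsilon^3$ whenever $\|(I-\Pi)u_0\|\ge K\varepsilon^3$. For these data, \eqref{eq:loss} holds with any $T\ge\tau$ and $c\le1$.

For the remaining small data we have $\|\Pi u_0\|\ge\varepsilon/2$. Theorem~\ref{thm:law} and \eqref{eq:Gamma-bounds} give
\[
 \|u_0\|^2-\|u(T)\|^2\ge\bigl(c_0T-C_K\sqrt T\bigr)\varepsilon^6,
\]
where $c_0>0$ is independent of $T$. Choose $T$ so that the coefficient is positive, and then choose $\varepsilon_0$. This proves the claim.

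Apply \eqref{eq:loss} on consecutive intervals. The numbers $m_j=\|u(jT)\|^2$ satisfy $m_{j+1}\le m_j-cm_j^3$. As long as they are positive, it follows that $m_{j+1}^{-2}\ge m_j^{-2}+2c$. Hence
\[
 m_j^2\le\frac{m_0^2}{1+2cjm_0^2}.
\]
Monotonicity of the norm gives the stated bound at all times.
\end{proof}

\subsection{The two alternatives}

\begin{lemma}\label{lem:dichotomy}
Let $L\in\Crit$, and let $\varepsilon_0$ be sufficiently small. For $\|u_0\|<\varepsilon_0$, the following statements hold.
\begin{enumerate}
\item If $b_n\le z_n$ for all $n$, then $e_n\le\sqrt2\,\theta_1^ne_0$.
\item If $b_{n_0}>z_{n_0}$ for some $n_0$, then $b_n>z_n$ for all $n\ge n_0$, and $z_n/b_n^3$ is bounded for $n\ge n_0$.
\item The data in the second case form an open dense subset of the ball.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $e_n\le\sqrt2z_n$, so \eqref{eq:recursion} gives $z_{n+1}\le(\theta+C\varepsilon_0^2)z_n\le\theta_1z_n$.

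If $b_n>z_n$, then $e_n\le\sqrt2b_n$ and
\begin{equation}\label{eq:cone}
 b_{n+1}\ge(1-C\varepsilon_0^2)b_n>\theta_1b_n\ge z_{n+1}.
\end{equation}
The inequality $b_n>z_n$ therefore persists. Moreover,
\[
 \frac{z_{n+1}}{b_{n+1}^3}
 \le(1-C\varepsilon_0^2)^{-3}\Bigl(\theta\frac{z_n}{b_n^3}+C\Bigr)
 \le\theta_1\frac{z_n}{b_n^3}+C',
\]
which proves the second statement.

Let $w$ be the difference of two solutions with data in the ball. From \eqref{eq:linear} and \eqref{eq:lipschitz}, after absorbing the nonlinear term, we get
\begin{equation}\label{eq:difference}
 \|w((n+1)\tau)-S(\tau)w(n\tau)\|\le C\varepsilon_0^2\|w(n\tau)\| .
\end{equation}
In particular, $b_n$ and $z_n$ depend continuously on $u_0$, so the second case is open.

Suppose now that $w(0)\in M\setminus\{0\}$. The argument for \eqref{eq:cone}, applied to \eqref{eq:difference}, gives
\[
 \|\Pi w(n\tau)\|\ge(1-C\varepsilon_0^2)^n\|w(0)\| .
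\]
Since $1-C\varepsilon_0^2>\theta_1$, the two solutions cannot both be in the first case. Each translate of $M$ thus contains at most one datum of the first kind. As $M\ne\{0\}$, the second kind is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
The first case of Lemma~\ref{lem:dichotomy} gives exponential decay. Consider the second case. The solution never vanishes, it tends to zero by Theorem~\ref{thm:stability}, and there is $K\ge1$ with $z_n\le Ke_n^3$ for all large $n$. On $[n\tau,(n+1)\tau]$,
\[
 \|(I-\Pi)u(t)\|\le z_n+Ce_n^3=O(t^{-3/4}).
\]

Let $0<\kappa_-\le\kappa_+$ be the minimum and the maximum of $\Gamma$ on the unit sphere of $M$. Fix a positive integer multiple $T$ of $\tau$, and put $m_j=\|u(jT)\|^2$. For large $j$, Theorem~\ref{thm:law} applies at time $jT$, and $\|\Pi u(jT)\|^2/m_j\to1$. Since $\Gamma$ is homogeneous of degree six,
\[
 m_j-m_{j+1}=\bigl(T\kappa_j+O(\sqrt T)+o(1)\bigr)m_j^3,
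 \qquad \kappa_j\in[\kappa_-,\kappa_+].
\]
Here $o(1)$ refers to $j\to\infty$, and the constant in $O(\sqrt T)$ is independent of $j$ and $T$. Because $m_j\to0$, we obtain
\[
 m_{j+1}^{-2}-m_j^{-2}=2T\kappa_j+O(\sqrt T)+o(1).
\]
Sum over $j$ and use monotonicity of the norm between the times $jT$. Every limit point of $t^{-1}\|u(t)\|^{-4}$ then lies within $CT^{-1/2}$ of $[2\kappa_-,2\kappa_+]$. Letting $T\to\infty$ yields
\[
 \frac1{2\kappa_+}\le\liminf_{t\to\infty}t\|u(t)\|^4
 \le\limsup_{t\to\infty}t\|u(t)\|^4\le\frac1{2\kappa_-}.
\]
Now \eqref{eq:Gamma-bounds} gives \eqref{eq:two-sided}. The lower bound also shows that the two behaviors are mutually exclusive.

If $\Freq=\{0\}$, then $E_0=E$ and $D_0=4$, so $\kappa_\pm=25\beta^2/(216L)$. If $\Freq=\{p,-p\}$ with $p\ne0$, then $E_{\pm p}=E/2$, so $\kappa_\pm=121\beta^2D_p/(3456L)$. This proves \eqref{eq:exact}.
\end{proof}

\section{Global decay}\label{sec:global}
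For large data we average the local energy identity in time. When $a\le0$, the fourth root of the averaged energy density satisfies a Sturm inequality, which forces its support to be longer than $2\pi$.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
\emph{Decay for $a\le0$ and $L\le2\pi$.}
Put $G(s)=2\int_0^sra(r)\dd r$. Since $a\le0$ and $\beta<0$, we have $G\le0$, and $|G|$ is bounded away from zero on $\{|s|\ge\delta\}$ for each $\delta>0$. Write $[\,\cdot\,]_T$ for the average over $0\le t\le T$. By \eqref{eq:kato} and the inequality $\int u^4\le\|u\|^3\|u_x\|$,
\begin{equation}\label{eq:averages}
 \int_0^L[u_x^2+u^4]_T\dd x\le C,\qquad T\ge1,
\end{equation}
where $C$ now depends on $u_0$.

Suppose that $\|u(t)\|$ has a positive limit. The functions $\rho_T=[u^2]_T^{1/2}$ satisfy $(\rho_T')^2\le[u_x^2]_T$, so they are bounded in $H_0^1(0,L)$. Along a sequence $T\to\infty$, they converge uniformly and weakly in $H^1_0$ to a function $\rho\ge0$ with $\|\rho\|=\lim\|u(t)\|>0$. Let $J=(x_0,x_0+\ell)$ be a component of $\{\rho>0\}$.

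Take a nonzero $\chi\in C_c^\infty(J)$ with $\chi\ge0$, and use $\eta(x)=\int_0^x\chi$ in \eqref{eq:weighted}. Divide by $T$ and pass to the limit along the sequence. Weak lower semicontinuity gives
\begin{equation}\label{eq:limit-inequality}
 3\int\chi(\rho')^2+\liminf\int\chi\,[\,|G(u)|\,]_T\le\int(\chi+\chi'')\rho^2 .
\end{equation}
The lower limit on the left is positive. Indeed, \eqref{eq:averages} and the Cauchy--Schwarz inequality imply
\[
 \int\chi\rho_T^2\le\delta^2\int\chi
 +C\Bigl(\int\chi\,[\mathbf 1_{\{|u|\ge\delta\}}]_T\Bigr)^{1/2},
\]
and we may choose $\delta>0$ with $\delta^2\int\chi<\int\chi\rho^2$.

It follows from \eqref{eq:limit-inequality} that $(\rho^2)''+\rho^2-3(\rho')^2$ is a nonzero nonnegative measure on $J$. In particular, $\rho'$ has locally bounded variation there. For $f=\sqrt\rho$, the chain rule gives
\[
 (\rho^2)''+\rho^2-3(\rho')^2=4f^3\Bigl(f''+\frac f4\Bigr).
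\]
Thus $f''+f/4$ is also a nonzero nonnegative measure on $J$.

The function $f$ is continuous on $\overline J$ and vanishes at both ends. Also, $f+Cx^2$ is convex for some $C$, so $\operatorname{dist}(x,\partial J)f'(x)\to0$ at the ends. We may therefore integrate by parts against $s(x)=\sin(\pi(x-x_0)/\ell)$ without boundary terms:
\[
 0<\int_Js\,\Bigl(f''+\frac f4\Bigr)
 =\Bigl(\frac14-\frac{\pi^2}{\ell^2}\Bigr)\int_Jsf\dd x .
\]
This forces $\ell>2\pi$, contrary to $L\le2\pi$. Hence $\|u(t)\|\to0$.

\emph{The remaining cases for $a(u)=\beta u^2$.}
We recall the stationary solutions studied in \cite{FN}. Let $h>0$, and assume $h^2<2/|\beta|$ if $\beta<0$. The solution of
\[
 Q''+Q+\frac\beta3Q^3=\frac h2+\frac{\beta h^3}{12},\qquad Q(0)=Q'(0)=0,
\]
has the first integral
\[
 (Q')^2=Q(h-Q)\Bigl(1+\frac\beta6(h^2+hQ+Q^2)\Bigr).
\]
It oscillates between $0$ and $h$ with period
\[
 \ell(h)=2\int_0^1\Bigl(s(1-s)\Bigl(1+\frac{\beta h^2}6(1+s+s^2)\Bigr)\Bigr)^{-1/2}\dd s .
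\]
Whenever $L$ is a multiple of $\ell(h)$, the function $Q$ is a nonzero stationary solution of \eqref{eq:main}. For $\beta>0$ the range of $\ell$ is $(0,2\pi)$, so such a solution exists for every $L$. For $\beta<0$ the range is $(2\pi,\infty)$, so one exists for every $L>2\pi$.
\end{proof}

\appendix
\section{Well-posedness and weighted energy estimates}\label{app}
We record the fixed-point argument and the Kato-type estimate used above. Arguments of this kind are standard for KdV equations on an interval; compare \cite{Rosier,PVZ,RZ}.

For $v\in H^1_0(0,L)$ one has $\|v\|_{L^\infty}^2\le\|v\|\|v'\|$. Hence
\[
 \|u\|_{L^4(0,T;L^\infty)}^2\le\|u\|_{X_T}\|u\|_{Y_T}.
\]
Hypothesis \eqref{eq:hyp} gives the pointwise bound
\[
 |F(u)-F(v)|\le Cu^2|u_x-v_x|+C(|u|+|v|)|u-v||v_x| .
\]
By H\"older's inequality,
\begin{equation}\label{eq:lipschitz}
 \|F(u)-F(v)\|_{L^1(0,T;L^2)}
 \le C\bigl(\|u\|_{X_T}+\|v\|_{X_T}\bigr)\bigl(\|u\|_{Y_T}+\|v\|_{Y_T}\bigr)\|u-v\|_{X_T},
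\end{equation}
and also
\begin{equation}\label{eq:source}
 \|F(u)\|_{L^1(0,T;L^2)}\le C\|u\|_{X_T}\|u\|_{Y_T}^2 .
\end{equation}

\begin{proposition}\label{prop:wp}
For every real $u_0\in L^2(0,L)$, problem \eqref{eq:main} has a unique mild solution belonging to $X_T$ for all $T$. For every smooth function $\eta$ on $[0,L]$, it satisfies
\begin{equation}\label{eq:weighted}
 \int_0^L\eta u^2\dd x\,\Big|_{t=0}^{t=T}+\eta(0)\int_0^Tu_x(t,0)^2\dd t
 =\int_0^T\!\!\int_0^L\bigl((\eta'+\eta''')u^2-3\eta'u_x^2+\eta'G(u)\bigr)\dd x\dd t,
\end{equation}
where $G(s)=2\int_0^sra(r)\dd r$. In particular, \eqref{eq:energy} holds, and
\begin{equation}\label{eq:kato}
 \int_0^T\|u_x\|^2\dd t\le C(1+T)\bigl(\|u_0\|^2+\|u_0\|^6\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Given $\delta\in(0,1)$, choose $T\le1$ with $\|S(\cdot)u_0\|_{Y_T}\le\delta$. On the ball of radius $\delta$ about $S(\cdot)u_0$ in $X_T$, the right side of \eqref{eq:source} is at most $C(1+\|u_0\|)\delta^2$. The Lipschitz constant in \eqref{eq:lipschitz} is at most $C(1+\|u_0\|)\delta$ there. For small $\delta$, estimate \eqref{eq:linear} makes the Duhamel map a contraction of this ball. Uniqueness in $X_T$ follows from \eqref{eq:lipschitz} on short time intervals.

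For a regular solution of $v_t=Av+h$, multiplication by $2\eta v$ gives \eqref{eq:weighted} with $2\eta vh$ in place of $\eta'G$. By \eqref{eq:linear} and density, this identity extends to all mild solutions. Taking $v=u$ and $h=-F(u)$, and using $2uF(u)=G(u)_x$, proves \eqref{eq:weighted}.

The choice $\eta=1$ gives \eqref{eq:energy}. For $\eta=x$, use
\[
 \int_0^L|G(u)|\dd x\le C\|u\|^3\|u_x\|\le\|u_x\|^2+C\|u_0\|^6
\]
to obtain \eqref{eq:kato}. If the maximal existence time were finite, these bounds and \eqref{eq:source} would make $F(u)$ integrable with values in $L^2$ up to that time. By Duhamel's formula, $u$ would have a limit there and could be continued. The solution is therefore global.
\end{proof}

\end{document}
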